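\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Existence and Asymptotics\\
of Radial Translating Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} This paper gives a short proof of the theorem of Gui,
Jian and Ju on radially symmetric translating solutions to the flow by
powers of the mean curvature. One integral formula yields global
existence, regularity at the origin, convexity and the bounds on the
slope. The expansions at infinity then follow from l'H\^opital's rule.

\section*{1. Introduction and Main Result}
\setcounter{section}{1}\setcounter{equation}{0}

This paper concerns the radially symmetric solutions of
\begin{equation}\label{pde}
\Bigl(\delta_{ij}-\frac{u_iu_j}{1+|\nabla u|^2}\Bigr)u_{ij}
=(1+|\nabla u|^2)^{\frac{1-\alpha}{2}}\quad\text{in }\R^n,
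\end{equation}
where $n\ge2$ and $\alpha>0$. The graph of a solution moves by vertical
translation under the flow whose normal speed is $H^{1/\alpha}$, where
$H$ is the mean curvature. For $\alpha=1$ the equation becomes
\begin{equation}\label{mcf}
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}
=\frac1{\sqrt{1+|\nabla u|^2}},
\end{equation}
and its radial solution is the bowl soliton, a basic model for type II
singularities of mean curvature flow.

The radial solution is described for every $\alpha>0$ by Theorem 1.1 of
Gui, Jian and Ju [3], which we prove again in Section 2.

\medskip
{\bf Theorem 1.1} {\sl Up to a translation in $\R^{n+1}$, equation
\eqref{pde} has exactly one radially symmetric $C^2$ solution
$u(x)=r(|x|)$. Its profile $r$ belongs to $C^2[0,\infty)$, and for all
$t>0$
\begin{equation}\label{bounds}
r''(t)>0,\qquad
\frac tn<r'(t)\bigl(1+r'(t)^2\bigr)^{\frac{\alpha-1}2}<\frac t{n-1}.
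\end{equation}
If $\alpha=1$, there is a constant $C_1$ such that, as $t\to\infty$,
\begin{equation}\label{exp1}
r(t)=\frac{t^2}{2(n-1)}-\ln t+C_1-\frac{(n-1)(n-4)}2\,t^{-2}+o(t^{-2}).
\end{equation}
If $\alpha\ne1$, then, as $t\to\infty$,
\begin{equation}\label{expa}
r(t)=\frac{\alpha}{\alpha+1}\Bigl(\frac1{n-1}\Bigr)^{1/\alpha}
t^{1+\frac1\alpha}-C(\alpha,n)\,t^{1-\frac1\alpha}
+o\bigl(t^{1-\frac1\alpha}\bigr),
\end{equation}
where
\[
C(\alpha,n)=\frac{(n-1)^{1/\alpha}}{\alpha-1}
\Bigl(\frac1{\alpha(n-1)}+\frac{\alpha-1}2\Bigr).
\]}

For $\alpha<1$ the remainder in \eqref{expa} tends to zero, so this
formula fixes the vertical translation: it holds for exactly one choice
of the additive constant in $r$. For $\alpha\ge1$ every choice is
allowed.

For $\alpha=1$, existence goes back to Altschuler and Wu [1], and
\eqref{bounds} to Jian, Liu and Chen [4]. Clutterbuck, Schn\"urer and
Schulze [2] obtained the coefficients in \eqref{exp1} by four successive
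barrier arguments. Raji and Schn\"urer [5] gave five existence proofs by
ODE methods. For general homogeneous speeds, Rengaswami [6] constructed
the solution from barriers and approximating initial value problems, and
refined expansions were found by Rengaswami and Torres Santaella [7] and
by Torres Santaella [9]. The proof in [3] quotes local existence at the
singular point $t=0$ from [4]. It then continues the solution, and it
reaches the expansions by differentiating the equation again and
examining sequences of local extrema.

Our starting point is taken from [3]. The unknown $z$ and equation
\eqref{lin} below are those of [3, (2.10)], up to a sign and the change
of variable $s=\ln t$. In [3] the nonlinear term is discarded and the
resulting inequality is integrated to bound $z$. Here we keep that term
inside the integrating factor. This gives an exact formula for $z$ which
preserves order and has the bounds \eqref{bounds} built in, so iterating
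it constructs the solution on all of $[0,\infty)$ at once. The same
integrating factor gives each term of the expansions as a limit. No
local existence theorem, continuation argument, barrier or compactness
theorem is needed. The tools themselves are classical: monotone
iteration, l'H\^opital's rule for a linear first order equation, and,
for uniqueness, the divergence form of the mean curvature.

\section*{2. The Radial Profile - Proof of Theorem 1.1}
\setcounter{section}{2}\setcounter{equation}{0}

Put $m=n-1$. For $u(x)=r(|x|)$ and $y=r'$, equation \eqref{pde} away
from the origin is
\begin{equation}\label{ode}
\frac{y'}{1+y^2}+\frac{m}{t}\,y=(1+y^2)^{\frac{1-\alpha}2},\qquad t>0.
\end{equation}
The odd function $g(y)=y(1+y^2)^{\frac{\alpha-1}2}$ satisfies
$g'(y)=(1+y^2)^{\frac{\alpha-3}2}(1+\alpha y^2)>0$ and
$g(y)\sim y^\alpha$ as $y\to\infty$. It therefore has a smooth
increasing inverse $h:\R\to\R$ with $h(0)=0$. Introduce $z$ by
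\begin{equation}\label{sub}
g(y)=\frac{t(1-z)}m,\qquad\text{that is,}\qquad
y=h\Bigl(\frac{t(1-z)}m\Bigr).
\end{equation}
Then \eqref{ode} reads
\begin{equation}\label{slope}
y'=(1+y^2)^{\frac{3-\alpha}2}z.
\end{equation}
Multiplication by $mg'(y)$ turns this into $(t(1-z))'=m(1+\alpha y^2)z$.
Hence \eqref{ode} is equivalent to
\begin{equation}\label{lin}
tz'+Qz=1,\qquad\text{where } Q=n+m\alpha y^2.
\end{equation}
By \eqref{sub} and \eqref{slope}, the three inequalities in
\eqref{bounds} amount to $0<z<1/n$.

\medskip
{\bf Lemma 2.1} {\sl Equation \eqref{ode} has a solution
$y\in C^1[0,\infty)$ with $y(0)=0$ and $0<z(t)<1/n$ for all $t>0$.}

\medskip
{\bf Proof.} Given a measurable function $z:[0,\infty)\to[0,1]$, define
$y$ by \eqref{sub} and set
\begin{equation}\label{T}
(Tz)(t)=\int_0^1\sigma^{n-1}
\exp\Bigl(-m\alpha\int_{\sigma t}^{t}\frac{y(\tau)^2}{\tau}\,d\tau\Bigr)
d\sigma .
\end{equation}
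The inner integrand lies between $0$ and $h(\tau/m)^2/\tau$, which is
bounded on bounded intervals. So $Tz$ is continuous on $[0,\infty)$ and
$0<Tz\le1/n$.

Increasing $z$ decreases $y\ge0$ and therefore increases $Tz$. Thus the
sequence $z_0=0$, $z_{k+1}=Tz_k$ increases pointwise to a limit $z$, and
$z=Tz$ by dominated convergence. In particular $z$ is continuous and
$0<z\le1/n$. The corresponding $y$ is continuous, vanishes at $0$ and is
positive for $t>0$. By \eqref{T}, this gives $z(t)<1/n$ for $t>0$.

Now let
\begin{equation}\label{E}
E(t)=t^n\exp\Bigl(m\alpha\int_0^t\frac{y(\tau)^2}{\tau}\,d\tau\Bigr),
\qquad\text{so that}\qquad tE'=QE .
\end{equation}
After the substitution $s=\sigma t$, the identity $z=Tz$ becomes
$E(t)z(t)=\int_0^tE(s)s^{-1}\,ds$. Hence $z\in C^1(0,\infty)$, and
differentiation gives \eqref{lin}. Finally, the right side of
\eqref{slope} is continuous up to $t=0$, so $y\in C^1[0,\infty)$.
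\hfill$\Box$

\medskip
{\bf Lemma 2.2} {\sl Equation \eqref{ode} has only one solution in
$C^1(0,\infty)$.}

\medskip
{\bf Proof.} In terms of $w=y/\sqrt{1+y^2}\in(-1,1)$, the equation is
\[
(t^mw)'=t^m(1-w^2)^{\alpha/2}.
\]
The right side is positive and $t^mw\to0$ as $t\to0$, so $w>0$. For
$w>0$ the right side decreases in $w$. Given two solutions, the function
$D=t^m(w_1-w_2)$ therefore satisfies $(D^2)'\le0$ and $D(0^+)=0$. Hence
$D\equiv0$. \hfill$\Box$

\medskip
From now on $y$, $z$, $Q$ and $E$ belong to this solution. Since
$g(y)>t/n$, both $y$ and $Q$ tend to infinity with $t$.

\medskip
{\bf Lemma 2.3} {\sl For $f\in C^1(0,\infty)$ and $p\in\R$,
\[
\lim_{t\to\infty}t^pf=\lim_{t\to\infty}\frac{t^p\,(tf'+Qf)}{Q}
\]
whenever the limit on the right exists.}

\medskip
{\bf Proof.} Write $t^pf=Ef/(t^{-p}E)$. The denominator has logarithmic
derivative $(Q-p)/t$, so it tends to infinity and has positive
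derivative for large $t$. By \eqref{E},
\[
\frac{(Ef)'}{(t^{-p}E)'}=\frac{t^p\,(tf'+Qf)}{Q-p},
\]
and $Q/(Q-p)\to1$. Now use l'H\^opital's rule in the form [8, Theorem
5.13]: if $G\to\infty$, $G'\ne0$ and $F'/G'\to\ell$, then $F/G\to\ell$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem 1.1.} Let $r$ be a primitive of $y$. Then
$r\in C^2[0,\infty)$ and $r'(0)=0$. The Hessian of $u(x)=r(|x|)$ has
eigenvalues $r''$ and $r'/t$, and both tend to $r''(0)$ at the origin.
So $u\in C^2(\R^n)$, and \eqref{pde} holds at the origin by continuity.
Lemma 2.1 thus gives existence and \eqref{bounds}, and Lemma 2.2 gives
uniqueness.

For the expansions, put $\rho=(t/m)^{1/\alpha}$ and apply Lemma 2.3 to
$f=z$, for which $tf'+Qf=1$. The choice $p=0$ gives $z\to0$. By
\eqref{sub} we then have $y\sim\rho$, and so $Q\sim m\alpha\rho^2$. The
choice $p=2/\alpha$ now gives $\rho^2z\to1/(m\alpha)$. Writing
\eqref{sub} as $y^\alpha(1+y^{-2})^{\frac{\alpha-1}2}=\rho^\alpha(1-z)$,
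we obtain
\begin{equation}\label{y2}
\begin{split}
y&=\rho\,(1-z)^{\frac1\alpha}(1+y^{-2})^{\frac{1-\alpha}{2\alpha}}\\
&=\rho-\frac1\alpha\Bigl(\frac1{m\alpha}+\frac{\alpha-1}2\Bigr)\rho^{-1}
+o(\rho^{-1}).
\end{split}
\end{equation}
For $\alpha\ne1$, the two explicit terms in \eqref{y2} are the
derivatives of those in \eqref{expa}. If $\alpha>1$, every primitive of
the remainder is $o(t^{1-1/\alpha})$. If $\alpha<1$, the remainder is
integrable at infinity, and its primitive vanishing there is
$o(t^{1-1/\alpha})$. This proves \eqref{expa}.

For $\alpha=1$, formula \eqref{y2} says $y=t/m-t^{-1}+o(t^{-1})$, so
$Q=t^2/m+n-2+o(1)$. The function $f=z-mt^{-2}$ then satisfies
\[
tf'+Qf=1-m(Q-2)t^{-2}=-m(n-4)t^{-2}+o(t^{-2}).
\]
Lemma 2.3 with $p=4$ gives $t^4f\to-m^2(n-4)$. Therefore
\[
y=\frac{t(1-z)}m=\frac tm-\frac1t+m(n-4)\,t^{-3}+o(t^{-3}),
\]
and integration gives \eqref{exp1}. \hfill$\Box$

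\medskip
{\bf Remark 2.4} The monotonicity of $z$, an additional property proved
in [3, Lemma 2.3], can also be read off from \eqref{T}. Since $y$ is
strictly increasing, replacing $y(\tau)$ there by $y(t)$ gives
$z(t)>\int_0^1\sigma^{Q(t)-1}d\sigma=1/Q(t)$ for $t>0$. Hence $z'<0$ by
\eqref{lin}.

\section*{References}

\begin{enumerate}
\itemsep -2pt

\item[{[1]}] S. J. Altschuler and L. F. Wu, Translating surfaces of the
non-parametric mean curvature flow with prescribed contact angle, Calc.
Var. Partial Differential Equations, 2(1994), 101--111.

\item[{[2]}] J. Clutterbuck, O. C. Schn\"urer and F. Schulze, Stability
of translating solutions to mean curvature flow, Calc. Var. Partial
Differential Equations, 29(2007), 281--293.

\item[{[3]}] C. Gui, H. Jian and H. Ju, Properties of translating
solutions to mean curvature flow, arXiv:0909.5021.

\item[{[4]}] H. Y. Jian, Q. H. Liu and X. Q. Chen, Convexity and
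symmetry of translating solitons in mean curvature flows, Chin. Ann.
Math., 26B(2005), 413--422.

\item[{[5]}] H. Raji and O. C. Schn\"urer, Existence proofs for
rotationally symmetric translating solutions to mean curvature flow,
arXiv:2505.16688.

\item[{[6]}] S. Rengaswami, Rotationally symmetric translating solutions
to extrinsic geometric flows, arXiv:2109.10456.

\item[{[7]}] S. Rengaswami and J. Torres Santaella, Bowl soliton
asymptotics and applications, arXiv:2310.09984.

\item[{[8]}] W. Rudin, Principles of Mathematical Analysis, 3rd edition,
McGraw-Hill, 1976.

\item[{[9]}] J. Torres Santaella, Rotationally symmetric translating
solitons of fully nonlinear extrinsic geometric flows: classification
and applications, arXiv:2512.23623.

\end{enumerate}

\end{document}
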